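\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Charge order and loop order in dipolar kagome spin ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study kagome spin ice with the full, untruncated magnetostatic interaction. For a general class of magnets, including point dipoles, we prove that the $\sqrt3\times\sqrt3$ loop order persists at positive temperature. For needles separated by a small gap $\eps$, we prove that the magnetic charges order at temperatures independent of $\eps$, whereas strong loop order sets in only at temperatures of order $\eps^2$. Between these scales the Gibbs states approach the honeycomb dimer model. We also derive the four entropy plateaux predicted by M\"oller and Moessner.
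\end{abstract}

\section{Background and main results}

Artificial kagome spin ice is a planar array of small magnets, one on each bond of a honeycomb lattice. Each magnet points along its bond and interacts with all the others. Simulations indicate that the array orders twice on cooling: first the magnetic charges at the vertices, then the magnets themselves. We prove that both orders occur, and we determine their temperature scales.

Let $\mathbb H\subset\R^2\times\{0\}\subset\R^3$ be the honeycomb lattice with bonds of unit length, let $\mathbb L$ be its lattice of translations, and let $\eta_v=\pm1$ be the parity of the vertex $v$. The perpendicular bisectors of the bonds form three families of parallel lines, which we call \emph{mirrors}. They cut the plane into equilateral triangles $T_v$, one centered at each vertex. The faces of the open prism $P_v$ over $T_v$ are called \emph{walls}.

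The magnet on the bond $e$ has one pole near each endpoint $v$. We describe the pole by a positive measure $\alpha_{v,e}\ne0$ with compact support and finite Coulomb energy. We assume that $\alpha_{v,e}$ is carried by the open prism over the triangle spanned by $v$ and the side of $T_v$ that crosses $e$, and that the family $(\alpha_{v,e})$ is covariant under the symmetries of $\mathbb H$. Such a family is called a \emph{shape}. With spins $\sigma_e=\pm1$, the formal Hamiltonian is
\begin{equation}\label{H}
H(\sigma)=\frac12\sum_{e,e'}J_{ee'}\sigma_e\sigma_{e'},\qquad
J_{ee'}=\iint\frac{d\rho_e(x)\,d\rho_{e'}(y)}{|x-y|},\qquad
\rho_e=\sum_{v\in e}\eta_v\alpha_{v,e}.
\end{equation}
Since $\rho_e$ is neutral, $J_{ee'}$ decays like the inverse cube of the distance, and is absolutely summable. By Newton's theorem, the two standard models are of this form up to an additive constant.
\begin{itemize}
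\item \emph{Point dipoles} at the midpoints of the bonds. Replace each dipole by a uniformly magnetized ball of radius $1/4$. The poles are the two halves of its surface charge.
\item \emph{Needles with gap $\eps\in(0,1)$.} The poles are unit charges at the points $y_{v,e}\in e$ at distance $\eps/2$ from $v$. Spread each over a sphere of radius $\min(\eps,1-\eps)/4$.
\end{itemize}

If $\sigma$ is periodic under a finite-index sublattice $\Lambda\subset\mathbb L$, we define $H_\Lambda(\sigma)$ by restricting $e$, but not $e'$, to a period cell in \eqref{H}. We write $N$ for the number of vertices in the cell. The energy per vertex $\mathcal E(\sigma)=H_\Lambda(\sigma)/N$ does not depend on the choice of $\Lambda$. By a \emph{state} we mean an $\mathbb L$-invariant Gibbs measure for \eqref{H} at inverse temperature $\beta$. Every infinite volume limit with periodic boundary conditions is a state.

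The reflections in the mirrors generate a group that acts simply transitively on the triangles. So the bonds can be colored $1,2,3$, with all three colors at each vertex, in a way that this group preserves. Translations permute the colors cyclically. Let $s_v=(s_v^1,s_v^2,s_v^3)$ be the spins at $v$, listed by color, and put
\[
q_v=s_v^1+s_v^2+s_v^3,\qquad \tau_v=\tfrac12\sum_{j=1}^3e^{2\pi ij/3}s_v^j .
\]
Thus $q_v$ is the staggered magnetic charge. The \emph{ice rule} $|q_v|=1$ allows a set $\mathcal I$ of six triples, on which $|\tau_v|=1$; on the other two triples $\tau_v=0$.

A configuration is \emph{charge ordered} if $q_v\equiv1$ or $q_v\equiv-1$. Its minority spins then form a perfect matching of $\mathbb H$. The six \emph{loop configurations} are those with $s_v\equiv s\in\mathcal I$; in them the magnetization circulates around two thirds of the hexagons. We measure loop order by
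\[
m(\mu)=\limsup_{n\to\infty}\mu\big(|\bar\tau_n|^2\big),
\]
where $\bar\tau_n$ is the average of $\tau_v$ over a rhombus of $n\times n$ unit cells. The following picture is due to M\"oller and Moessner \cite{MM} and to Chern, Mellado and Tchernyshyov \cite{CMT}.

\begin{conjecture}\label{conj}
\textup{(i)} At low temperature the system has long range loop order.
\textup{(ii)} For needles with small $\eps$, charge order appears at temperatures of order $1$ and loop order at temperatures of order $\eps^2$. The entropy descends through four plateaux.
\textup{(iii)} Between the two scales the charges are ordered, while the spins are disordered and resemble a uniform random matching.
\end{conjecture}

The evidence in \cite{MM,CMT} consists of Monte Carlo simulations and a multipole expansion; see \cite{Can} for experiments on the intermediate regime. For point dipoles, Chern and Tchernyshyov \cite{CT} identified the loop configurations as ground states by a spectral argument. To our knowledge, neither order has been proved at positive temperature.

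On square and cubic lattices, dipolar order has been established by reflection positivity \cite{FS,GLL,Gi}. That method does not transfer directly. As Frank and Lieb point out in their work on the ground states of graphene \cite{FL}, a torus can be reflection positive for only one family of mirrors at a time. The usual Peierls argument is also problematic. The couplings have both signs, and modifying the interior of a contour of length $k$ can change its interaction with the exterior by order $k\log k$.

Call a bond $vw$ \emph{charge-good} if $q_v=q_w\in\{\pm1\}$, and \emph{loop-good} if $s_v=s_w\in\mathcal I$. Otherwise it is charge-bad or loop-bad, respectively.

\begin{theorem}\label{t1}
For every shape, the six loop configurations have the same energy per vertex $e_0$. There is $\kappa>0$ such that every periodic $\sigma$ satisfies
\[
H_\Lambda(\sigma)-Ne_0\ \ge\ \kappa\,\#\{\text{loop-bad bonds in a period cell}\}.
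\]
In particular, the loop configurations are the only periodic ground states.
\end{theorem}

\begin{theorem}\label{t2}
For every shape there are $c,C>0$ such that every state $\mu$ satisfies
\[
\mu(s_v=s_w\in\mathcal I)\ge1-Ce^{-c\beta}\qquad\text{for all }v,w .
\]
For large $\beta$ there are six mutually singular Gibbs measures $\mu^s$, $s\in\mathcal I$, with $\mu^s(s_v=s)\ge1-Ce^{-c\beta}$ for all $v$.
\end{theorem}

To state the result for needles, we recall some facts about dimers \cite{K,S,KOS}. There is a unique $\mathbb L$-invariant measure of maximal entropy on the perfect matchings of $\mathbb H$. It is a weak limit of uniform measures on tori, it gives each bond probability $1/3$, and its bond covariances tend to zero with the distance. Let $\nu^\pm$ be its images on the configurations with $q_v\equiv\pm1$, and let $h_{II}\approx0.108$ be their entropy per spin. Let $h_I\approx0.502$ be the maximal entropy per spin under the ice rule \cite{KN}.

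\begin{theorem}\label{t3}
There are absolute constants $c,C>0$ such that the following holds for needles with $0<\eps\le1/2$ and for all states $\mu$.
\begin{itemize}
\item[\textup{(a)}] $\mu(q_v=q_w\in\{\pm1\})\ge1-Ce^{-c\beta}$ for all $v,w$.
\item[\textup{(b)}] $\mu(s_v=s_w\in\mathcal I)\ge1-Ce^{-c\beta\eps^2}$ for all $v,w$. Hence $m(\mu)\ge1-2Ce^{-c\beta\eps^2}$.
\item[\textup{(c)}] If $\beta\to\infty$ and $\beta\eps^2\to0$, then $m(\mu)\to0$, and every weak limit point of $\mu$ is a convex combination of $\nu^+$ and $\nu^-$.
\item[\textup{(d)}] The entropy per spin of $\mu$ tends to
\[
\begin{array}{llll}
\log2&\text{if }\beta/\eps\to0, \qquad& h_I&\text{if }\beta/\eps\to\infty\text{ and }\beta\to0,\\[2pt]
h_{II}&\text{if }\beta\to\infty\text{ and }\beta\eps^2\to0,\qquad& 0&\text{if }\beta\eps^2\to\infty .
\end{array}
\]
\end{itemize}
\end{theorem}

Theorem \ref{t2} proves part (i) of Conjecture \ref{conj}. Theorem \ref{t3} gives the scales and plateaux of part (ii), and part (iii) in asymptotic form. We do not prove that $m(\mu)$ is exactly zero in the intermediate range. So the existence of two \emph{sharp} transitions, and their nature, remain open.

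The proof has three steps. First we ground all the walls. This lowers the electrostatic energy and decouples the vertices, and it has no effect on a loop configuration. Estimating the loss gives Theorem \ref{t1}, with no lattice sum to evaluate. Next we prove a chessboard estimate for the pressure that uses all three families of mirrors. It rests on the observation that folding a pattern along one family after another doubles the width of its bands at each step. The resulting bounds on probabilities carry an error $e^{o(\text{volume})}$, so they say nothing about a single contour. In the last step we apply them to a positive density of contours and use translation invariance to remove the error.

\section{Loop structure of the ground states}

Fix a periodic $\sigma$. Replacing $\Lambda$ by a multiple, we may assume that it preserves the colors and that any two adjacent prisms embed in $\Omega=(\R^2/\Lambda)\times\R$. We write $\alpha_{v,j}$ for the pole at $v$ of the bond of color $j$. The total charge distribution is
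\[
\rho_\sigma=\sum_e\sigma_e\rho_e=\sum_v\eta_v\sum_js_v^j\alpha_{v,j}.
\]
Let $\mathcal H$ be the Hilbert space of functions on $\Omega$ with finite Dirichlet integral, modulo constants. Since $\rho_\sigma$ is neutral and has finite energy, $\psi\mapsto\int\psi\,d\rho_\sigma$ is continuous on $\mathcal H$. For a closed subspace $\mathcal V$, put
\[
\Phi_{\mathcal V}(\sigma)=\sup_{\psi\in\mathcal V}\Big\{\int\psi\,d\rho_\sigma-\frac1{8\pi}\int_\Omega|\nabla\psi|^2\Big\}.
\]
This is $2\pi$ times the squared norm of the restriction of that functional to $\mathcal V$, so it is additive over orthogonal sums. The Dirichlet principle, checked in the Appendix, states that
\begin{equation}\label{dir}
H_\Lambda(\sigma)=\Phi_{\mathcal H}(\sigma).
\end{equation}

\subsection{Grounding the walls}

Let $G>0$ be the Dirichlet Green function of $P_v$, with singularity $|x-y|^{-1}$, and set
\[
a=\iint G\,d\alpha_{v,1}\,d\alpha_{v,1},\qquad g=\iint G\,d\alpha_{v,1}\,d\alpha_{v,2}>0,\qquad e_0=\tfrac32a-g .
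\]
By symmetry, these numbers do not depend on $v$ or on the choice of colors. Let $\mathcal K\subset\mathcal H$ consist of the functions that are harmonic in every prism. Put $R(\sigma)=\Phi_{\mathcal K}(\sigma)\ge0$, and let $n_3$ be the number of vertices in the cell with $|q_v|=3$.

\begin{lemma}\label{l1}
We have
\begin{equation}\label{split}
H_\Lambda(\sigma)=Ne_0+4g\,n_3+R(\sigma).
\end{equation}
If $s_v$ does not depend on $v$, then $R(\sigma)=0$.
\end{lemma}

\begin{proof}
The space $\mathcal H$ is the orthogonal sum of $\mathcal K$ and the spaces $H_0^1(P_v)$. The contribution of $H^1_0(P_v)$ to \eqref{dir} is
\[
\frac12\Big(3a+2g\sum_{i<j}s_v^is_v^j\Big)=e_0+\frac g2\,(q_v^2-1).
\]
Summing over $v$ gives \eqref{split}.

Let $\psi\in C_c^\infty(\Omega)$. Its projection $\tilde\psi$ onto $\mathcal K$ is the harmonic extension of its values on the walls. Hence $\int\tilde\psi\,d\alpha_{v,j}=\int\psi\,d\lambda_{v,j}$, where $\lambda_{v,j}$ is the harmonic measure of $P_v$ averaged over $\alpha_{v,j}$. This measure gives no mass to the three vertical edges of $P_v$.

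The reflection in the common wall of adjacent prisms $P_v$ and $P_w$ fixes that wall pointwise and maps $\alpha_{v,j}$ to $\alpha_{w,j}$. So $\lambda_{v,j}=\lambda_{w,j}$ on that wall. Since $\eta_v=-\eta_w$, the contributions of $v$ and $w$ to $\int\tilde\psi\,d\rho_\sigma$ cancel there when $s_v=s_w$. If this holds for every bond, then $\int\tilde\psi\,d\rho_\sigma=0$. As $C_c^\infty(\Omega)$ is dense in $\mathcal H$, we get $R(\sigma)=0$.
\end{proof}

\subsection{Excluding mismatched neighbors}

Next we show that $R$ charges a fixed price for every bond whose endpoints disagree. For a bond $e=vw$, let $j,k$ be the two colors different from that of $e$, and put $d_j=s_v^j-s_w^j$ and $d_k=s_v^k-s_w^k$.

\begin{lemma}\label{l2}
There are $\gamma_\pm>0$, depending only on the shape, such that
\[
R(\sigma)\ge\frac13\sum_e\Big[\gamma_+^2(d_j+d_k)^2+\gamma_-^2(d_j-d_k)^2\Big],
\]
where the sum runs over a period cell.
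\end{lemma}

\begin{proof}
Let $\Pi$ be the vertical plane containing $e$. It separates $\alpha_{v,j}$ from $\alpha_{v,k}$, and the reflection in $\Pi$ exchanges them. Choose a smooth function $f_-\not\equiv0$ with compact support in the wall that crosses $e$. We take it odd across $\Pi$, zero near $\Pi$, and nonnegative on the side of $\alpha_{v,j}$. Put $f_+=|f_-|$. We make the same choice for all bonds, up to isometry, and for all shapes.

Let $\psi_\pm\in\mathcal K$ have boundary values proportional to $f_\pm$ on this wall and zero on all other walls. Fix the positive factors so that $\int|\nabla\psi_\pm|^2=2\pi$. These functions vanish outside $\overline{P_v\cup P_w}$ and are even across the common wall. Across $\Pi$, the function $\psi_+$ is even and $\psi_-$ is odd. By the maximum principle, $\psi_+>0$ in $P_v$, and $\psi_->0$ in the half of $P_v$ that carries $\alpha_{v,j}$. Therefore
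\[
\gamma_\pm:=\int\psi_\pm\,d\alpha_{v,j}>0,\qquad
\int\psi_\pm\,d\rho_\sigma=\eta_v\gamma_\pm(d_j\pm d_k).
\]
The spin on $e$ drops out of the second formula, since it is shared by $v$ and $w$.

As $e$ ranges over the bonds of one color, all the functions $\psi_\pm$ are mutually orthogonal. Each of them contributes $(\int\psi_\pm\,d\rho_\sigma)^2$ to $\Phi_{\mathcal K}$. Averaging over the three colors proves the lemma.
\end{proof}

Now $d_j+d_k=q_v-q_w$, and $d_j\pm d_k$ are even integers that both vanish only if $s_v=s_w$. Each vertex counted by $n_3$ lies on three bonds. So Lemmas \ref{l1} and \ref{l2} give, for either notion of bad bond,
\begin{equation}\label{peierls}
H_\Lambda(\sigma)-Ne_0\ge\kappa\,\#\{\text{bad bonds in a period cell}\},
\end{equation}
with $\kappa$ equal to
\[
\kappa_{\rm charge}=\tfrac43\min(g,\gamma_+^2)\qquad\text{or}\qquad\kappa_{\rm loop}=\tfrac43\min(g,\gamma_+^2,\gamma_-^2).
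\]
By Lemma \ref{l1}, the loop configurations have energy $e_0$ per vertex. This proves Theorem \ref{t1}.

\subsection{The energy scales of needles}

\begin{lemma}\label{l3}
For needles with $0<\eps\le1/2$ we have, with absolute constants,
\[
c/\eps\le g\le C/\eps,\qquad\kappa_{\rm charge}\ge c,\qquad\kappa_{\rm loop}\ge c\eps^2,\qquad R(\sigma)\le CN .
\]
If $\sigma$ is charge ordered, then $R(\sigma)\le C\eps^2N$.
\end{lemma}

\begin{proof}
By the mean value property, the spheres act as point charges. So $g=G(y_{v,1},y_{v,2})$ and $\gamma_\pm=\psi_\pm(y_{v,j})$. The points $y_{v,j}$ stay at distance at least $1/4$ from the walls, and $|y_{v,1}-y_{v,2}|=\sqrt3\,\eps/2$. This gives the bounds on $g$ and $\gamma_+\ge c$. As $\eps\to0$, the point $y_{v,j}$ approaches $v\in\Pi$ transversally. By Hopf's lemma the normal derivative of $\psi_-$ at $v$ is nonzero, so $\gamma_-\ge c\eps$. The bounds on $\kappa$ follow.

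For the upper bounds, let $\psi\in\mathcal K$ and $e=vw$. The mean value property on balls of radius $1/4$ and Poincar\'e's inequality on $(T_v\cup T_w)\times(-1,1)$ give
\[
|\psi(y_{v,e})-\psi(y_{w,e})|\le C\|\nabla\psi\|_{L^2(P_v\cup P_w)}.
\]
Summing over $e$, we obtain $|\int\psi\,d\rho_\sigma|\le C\sqrt N\,\|\nabla\psi\|_2$, that is, $R\le CN$.

If $\sigma$ is charge ordered, let $s\in\mathcal I$ have the same value of $q$. By Lemma \ref{l1}, the charge of the loop configuration $s$ annihilates $\mathcal K$. Subtracting it, and using $\sum_j(s_v^j-s^j)=0$, we find
\[
\int\psi\,d\rho_\sigma=\sum_v\eta_v\sum_j(s_v^j-s^j)\big(\psi(y_{v,j})-\psi(v)\big).
\]
The interior gradient estimate for harmonic functions bounds each difference by $C\eps\|\nabla\psi\|_{L^2(P_v)}$. Hence $R\le C\eps^2N$.
\end{proof}

\section{Order at positive temperature}

Fix a shape, an inverse temperature $\beta$, and one of the two notions of bad bond, with its constant $\kappa$ from \eqref{peierls}. Both notions are invariant under translations and under reflections in the mirrors.

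Keeping every second mirror of each family, we can tile the plane by triangles of twice the original side. There are four such tilings. We call their triangles \emph{blocks}. A block contains four vertices and three \emph{interior} bonds, and there are six spins per block. Each bond is interior in exactly two of the four tilings. Fix one tiling, and let $B_\Delta$ be the indicator that the block $\Delta$ has a bad interior bond.

\subsection{A chessboard estimate in three directions}

A \emph{pattern} is a periodic function $\xi$ from the blocks to $\{0,1\}$. Its density is denoted by $\bar\xi$. For fixed $t\ge0$, consider the partition functions $Z(\xi)$ with weight
\[
\exp\Big(-\beta H+t\sum_\Delta\xi_\Delta B_\Delta\Big).
\]
Let $V_n$ be a rhombus of $2n^2$ blocks. The following standard facts are consequences of the summability of $J$, and their error terms are uniform in $\xi$.
\begin{itemize}
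\item[(T1)] Changing the boundary condition on $V_n$ (free, periodic or frozen) changes $\log Z_{V_n}(\xi)$ by $o(n^2)$.
\item[(T2)] The pressure per block $p(\xi)$ exists along any sequence of compatible tori whose shortest period diverges. If the plane is tiled by translates of $V_n$, then $p(\xi)$ is the average over the tiles of $(2n^2)^{-1}\log Z_{V_n}(\xi)$, up to an error that vanishes as $n\to\infty$.
\end{itemize}

\begin{lemma}\label{l4}
Every pattern satisfies $p(\xi)\le(1-\bar\xi)\,p(0)+\bar\xi\,p(1)$.
\end{lemma}

Chessboard estimates are applied in two successive orthogonal directions in \cite{FG}, and reflections in three directions are used for ground states in \cite{FL}. Here finitely many steps do not suffice to make the pattern constant, so we pass to a limit.

\begin{proof}
Choose affine coordinates $a_1,a_2,a_3$ on the plane, with $a_1+a_2+a_3=0$, such that the sides of the blocks lie on the lines $a_i\in\Z$. A block is labeled by the integer parts $k_i$ of the $a_i$, which satisfy $k_1+k_2+k_3\in\{-1,-2\}$. Put
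\[
D_1=k_2-k_3,\qquad D_2=k_3-k_1,\qquad D_3=k_1-k_2 .
\]
Reflections in the lines $a_i\in\Z$ preserve $D_i$, and $D_i$ maps each strip $\{k_i=r\}$ bijectively onto $\Z$. Let $\xi^{i,r}$ be the pattern obtained by reflecting this strip over the whole plane. It is the function of $D_i$ that agrees with $\xi$ on the strip.

Consider a rectangular torus, compatible with $\xi$, that consists of an even number $\ell$ of strips of the family $i$. Its Gibbs measure is reflection positive with respect to the lines $a_i\in\Z$; see the Appendix. The one-dimensional chessboard estimate \cite{FILS}, \cite[Theorem 5.8]{B} therefore gives
\[
Z(\xi)\le\prod_{r=1}^{\ell}Z(\xi^{i,r})^{1/\ell}.
\]
The patterns $\xi^{i,r}$ depend periodically on $r$. Letting the torus grow, we obtain
\begin{equation}\label{fold}
p(\xi)\le\operatorname{avg}_r\,p(\xi^{i,r}),\qquad\text{while}\qquad\bar\xi=\operatorname{avg}_r\,\overline{\xi^{i,r}} .
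\end{equation}

Say that a pattern has \emph{width} $w$ in direction $i$ if it is a function of $D_i$ that is constant on the intervals of some partition of $\Z$ into intervals of length $w$. Each $\xi^{1,r}$ has width $1$ in direction $1$. On the strip $\{k_2=r\}$ we have $k_3+k_1\in\{-r-1,-r-2\}$, and hence
\[
D_1=r-\Big\lfloor\frac{D_2-r-1}2\Big\rfloor .
\]
So if $\zeta$ has width $w$ in direction $1$, then $\zeta^{2,r}$ has width $2w$ in direction $2$. The same holds after a cyclic permutation of the indices.

We now apply \eqref{fold} in the directions $1,2,3,1,2,\dots$ in turn. After $u+1$ steps, $p(\xi)$ is bounded by an average of pressures of patterns of width $w=2^u$, and the average density of these patterns is $\bar\xi$.

A pattern $\zeta$ of width $w$ is constant on all but a fraction $O(n/w)$ of the tiles in (T2). Therefore
\[
p(\zeta)=(1-\bar\zeta)\,p(0)+\bar\zeta\,p(1)+O(n/w)+o(1),
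\]
where $o(1)$ refers to $n\to\infty$. Let $u\to\infty$, and then $n\to\infty$.
\end{proof}

\subsection{Excluding dense sets of bad bonds}

From now on, put $\delta=2e^{-\beta\kappa/6}$.

\begin{lemma}\label{l5}
Suppose that $\delta\le1$. For every Gibbs measure $\mu$ and every set $S$ of bonds within distance $n$ of the origin,
\[
\mu(\text{all bonds of $S$ are bad})\le e^{o(n^2)}\,\delta^{|S|},
\]
uniformly in $S$.
\end{lemma}

\begin{proof}
In one of the four tilings, at least half of the bonds of $S$ are interior. They lie in $b\ge|S|/6$ blocks. Let $\xi$ be the indicator of these blocks, extended periodically from a rhombus of side $O(n)$ that contains them.

Take $t=\beta\kappa$. By \eqref{peierls}, $p(1)\le6\log2-4\beta e_0$. A loop configuration shows that $p(0)\ge-4\beta e_0$. Markov's inequality, the DLR equations, (T1), (T2) and Lemma \ref{l4} now bound the probability in question by
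\[
e^{-tb}\,\mu\Big(e^{t\sum\xi_\Delta B_\Delta}\Big)\le e^{o(n^2)}\,e^{b\,(p(1)-p(0)-t)}\le e^{o(n^2)}\,\delta^{6b},
\]
where the sum runs over the rhombus.
\end{proof}

\subsection{Excluding long contours}

Identify each bond with the side of the triangles $T_v$ that crosses it. Two bonds are \emph{linked} if these sides share an endpoint. Each bond is linked to ten others, so it belongs to at most $(10e)^k\le30^k$ linked (that is, connected) sets of $k$ bonds.

\begin{lemma}\label{l6}
Suppose that $\delta\le1/60$. For every state $\mu$, every bond $e$ and every $k\ge1$,
\[
\mu(e\text{ belongs to a linked set of $k$ bad bonds})\le Ck^2(30\delta)^k,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix $k$, and consider a large rhombus containing $M$ bonds. Let $X$ be the maximal number of disjoint linked sets of $k$ bad bonds in it. We specify $x$ such sets by choosing a root bond for each and then the set around each root. By Lemma \ref{l5},
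\[
\mu(X\ge x)\le\binom Mx(30\delta)^{kx}e^{o(M)}\le\Big(\frac{eM}x\,(30\delta)^k\Big)^xe^{o(M)}.
\]
For $x=\lceil2e(30\delta)^kM\rceil$, the right side is at most $2^{-x}e^{o(M)}$, which tends to zero. Since $X\le M$, it follows that
\[
\limsup_{M\to\infty}\mu(X)/M\le2e(30\delta)^k .
\]

By maximality, every linked set of $k$ bad bonds in the rhombus meets one of the $X$ chosen sets. It then lies within distance $Ck$ of the root of that set. Hence at most $Ck^2X+O(k\sqrt M)$ bonds of the rhombus belong to a linked set of $k$ bad bonds. Take expectations, divide by $M$, and use translation invariance. There are three classes of bonds under $\mathbb L$, which affects only the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} and of Theorem \ref{t3}(a),(b)]
We may assume that $\delta\le1/60$, since otherwise the bounds for $\mu$ hold after enlarging $C$. By Lemma \ref{l6}, there is almost surely no infinite linked set of bad bonds. By planar duality, the graph of good bonds then has at most one infinite component.

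If the component of a vertex $v$ is finite, it is surrounded by a circuit of $k\ge3$ sides that cross bad bonds. This circuit lies within distance $Ck$ of $v$. Therefore
\begin{equation}\label{inf}
\mu(v\text{ is not in the infinite component})\le C\sum_{k\ge3}k^4(30\delta)^k\le C'\delta ,
\end{equation}
where $C'$ is an absolute constant. On the infinite component, $s_v$ is a constant element of $\mathcal I$ if we use loop-good bonds. Likewise, $q_v$ is a constant $\pm1$ if we use charge-good bonds.

Applying \eqref{inf} to $v$ and to $w$ proves the first claim of Theorem \ref{t2}. Together with Lemma \ref{l3}, it also proves parts (a) and (b) of Theorem \ref{t3}. The bound on $m(\mu)$ follows because $\tau_v\overline{\tau_w}=1$ when $s_v=s_w\in\mathcal I$, and $|\tau_v|\le1$ always.

Finally, take a state $\mu$ that is invariant under $\sigma\mapsto-\sigma$. Let $A_s$ be the event that the loop-good bonds have an infinite component, and that $s_v=s$ on every such component. These are six disjoint tail events, and translations and spin reversal permute them transitively. By \eqref{inf}, each has probability at least $(1-C'\delta)/6$. For large $\beta$, the measures $\mu^s=\mu(\,\cdot\mid A_s)$ are thus mutually singular Gibbs measures, and \eqref{inf} gives $\mu^s(s_v\ne s)\le12C'\delta$.
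\end{proof}

\begin{remark}
The model of \cite{CMT} includes a nearest neighbor exchange, which amounts to adding $\frac K2\sum_vq_v^2$ to $H$. This replaces $g$ by $g+K$ in the coefficient of $n_3$ and shifts $e_0$. It does not affect reflection positivity. So Theorems \ref{t1} and \ref{t2} hold for all $K>-g$, and in particular for every ferromagnetic exchange.
\end{remark}

\subsection{The intermediate regimes}

It remains to prove parts (c) and (d) of Theorem \ref{t3}. For an $\mathbb L$-invariant measure $\nu$, let $h(\nu)$ be its entropy per spin and $\mathcal E(\nu)$ its energy per vertex.

Every such measure is a weak limit of invariant measures on periodic configurations, and $\mathcal E$ is weakly continuous. So the bounds $4gn_3\le H_\Lambda-Ne_0\le4gn_3+CN$ and \eqref{peierls} hold in the mean, per vertex, under $\nu$. The measures $\nu^\pm$ are limits of measures on periodic \emph{charge ordered} configurations. By Lemma \ref{l3}, they satisfy $\mathcal E(\nu^\pm)\le e_0+C\eps^2$.

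\begin{proof}[Proof of Theorem \ref{t3}(d)]
By the variational principle \cite[Chapter 15]{Ge}, every state $\mu$ satisfies
\begin{equation}\label{var}
\tfrac32h(\mu)-\beta\big(\mathcal E(\mu)-e_0\big)\ge\tfrac32h(\nu)-\beta\big(\mathcal E(\nu)-e_0\big)
\end{equation}
for all invariant $\nu$. Taking for $\nu$ the average of the loop configurations, we get $\mathcal E(\mu)-e_0\le C/\beta$. By Lemma \ref{l3}, the densities of vertices with $|q_v|=3$, of charge-bad bonds and of loop-bad bonds are then at most $C\eps/\beta$, $C/\beta$ and $C/(\beta\eps^2)$, respectively.

Hence, in the four regimes of (d), the weak limit points of $\mu$ are supported on the following sets: all configurations, those obeying the ice rule, the charge ordered ones, and the loop configurations. The maximal entropies of these sets are $\log2$, $h_I$, $h_{II}$ and $0$. Since $h$ is upper semicontinuous, these numbers bound $\limsup h(\mu)$ from above.

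For the lower bound, let $\nu$ be a measure of maximal entropy on the corresponding set, with $\nu=\nu^+$ in the third case. Then $\mathcal E(\nu)-e_0$ is at most $C/\eps$, $C$, $C\eps^2$ and $0$, respectively. In each regime $\beta(\mathcal E(\nu)-e_0)\to0$. Since $\mathcal E(\mu)\ge e_0$, inequality \eqref{var} gives $h(\mu)\ge h(\nu)-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(c)]
By the previous proof, every limit point of $\mu$ is supported on charge ordered configurations and has entropy $h_{II}$. Entropy is affine, and the dimer measure of maximal entropy is unique. So the limit point is a convex combination of $\nu^+$ and $\nu^-$.

A translation multiplies all the $\tau_v$ by a common cube root of unity. Tiling a large rhombus by rhombi of side $r$ and using Jensen's inequality, we get $m(\mu)\le\mu(|\bar\tau_r|^2)$ for every $r$. The right side is the expectation of a local function that is invariant under spin reversal. Therefore
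\[
\limsup m(\mu)\le\nu^+\big(|\bar\tau_r|^2\big).
\]
Under $\nu^+$ all spins have the same mean, so $\nu^+(\tau_v)=0$, and the covariances tend to zero with the distance. Hence the right side tends to zero as $r\to\infty$.
\end{proof}

\section*{Appendix. The Dirichlet principle and reflection positivity}

To prove \eqref{dir}, replace $|x|^{-1}$ in \eqref{H} by $e^{-\lambda|x|}/|x|$, with $\lambda>0$. The periodization of this kernel is the Green function of $(-\Delta+\lambda^2)/4\pi$ on $\Omega$. So the modified energy equals
\[
\sup_{\psi\in C_c^\infty(\Omega)}\Big\{\int\psi\,d\rho_\sigma-\frac1{8\pi}\int_\Omega\big(|\nabla\psi|^2+\lambda^2\psi^2\big)\Big\}.
\]
As $\lambda\downarrow0$, this increases to $\Phi_{\mathcal H}(\sigma)$. The second derivatives of the kernel are $O(|x|^{-3})$ uniformly in $\lambda$, and each $\rho_e$ is neutral. By dominated convergence, the modified energy also tends to $H_\Lambda(\sigma)$.

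Reflection positivity of dipolar interactions is classical \cite{FS,Gi}. Here is a proof in our setting. Take a rectangular torus as in Lemma \ref{l4}, and let $\theta$ be the reflection in one of the mirrors that bound its strips. It fixes two such mirrors, which cut $\Omega$ into halves $\Omega_\pm$. Put $(\theta\sigma)_e=\sigma_{\theta e}$. Since $\theta$ reverses parities, it maps $\rho_\sigma$ to $-\rho_{\theta\sigma}$. Let $\sigma_+$ denote the spins on the bonds that meet $\Omega_+$. Note that $\sigma_+$ and $(\theta\sigma)_+$ agree on the bonds crossing the cut.

Decompose $\mathcal H=H_0^1(\Omega_+)\oplus H_0^1(\Omega_-)\oplus\mathcal K'$. An odd function vanishes on the cut, so it belongs to the sum of the first two spaces. As $\mathcal K'$ is invariant under $\theta$, all its elements are even. Thus
\[
\int\psi\,d\rho_\sigma=\int_{\Omega_+}\psi\,d(\rho_\sigma-\rho_{\theta\sigma})\qquad(\psi\in\mathcal K').
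\]
Fix the spins on the cut, and fix a reference configuration $\sigma^*$ with these values. The restriction of $\rho_\sigma-\rho_{\sigma^*}$ to $\Omega_+$ is neutral, so it defines a continuous functional $F(\sigma_+)$ on $\mathcal K'$. Let $A(\sigma_+)=\Phi_{H_0^1(\Omega_+)}(\sigma)$. Then \eqref{dir} becomes
\[
H_\Lambda(\sigma)=A(\sigma_+)+A((\theta\sigma)_+)+2\pi\big\|F(\sigma_+)-F((\theta\sigma)_+)\big\|^2 .
\]
The Gaussian kernel on a Hilbert space is positive definite. Summing first with the spins on the cut fixed, we conclude that
\[
\sum_\sigma f(\sigma_+)\,f((\theta\sigma)_+)\,e^{-\beta H_\Lambda(\sigma)}\ge0
\]
for every real function $f$, which is reflection positivity.

\begin{thebibliography}{99}

\bibitem{B} M. Biskup, Reflection positivity and phase transitions in lattice spin models. In \emph{Methods of Contemporary Mathematical Statistical Physics}, Lecture Notes in Math. 1970, Springer, 2009, 1--86.

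\bibitem{Can} B. Canals et al., Fragmentation of magnetism in artificial kagome dipolar spin ice. \emph{Nat. Commun.} 7 (2016), 11446.

\bibitem{CMT} G.-W. Chern, P. Mellado and O. Tchernyshyov, Two-stage ordering of spins in dipolar spin ice on the kagome lattice. \emph{Phys. Rev. Lett.} 106 (2011), 207202.

\bibitem{CT} G.-W. Chern and O. Tchernyshyov, Magnetic charge and ordering in kagome spin ice. \emph{Phil. Trans. R. Soc. A} 370 (2012), 5718--5737.

\bibitem{FG} D. Fermi and A. Giuliani, Periodic striped states in Ising models with dipolar interactions. arXiv:2203.01249.

\bibitem{FL} R. L. Frank and E. H. Lieb, Possible lattice distortions in the Hubbard model for graphene. \emph{Phys. Rev. Lett.} 107 (2011), 066801.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity. I. \emph{Comm. Math. Phys.} 62 (1978), 1--34.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, On the statistical mechanics of classical Coulomb and dipole gases. \emph{J. Stat. Phys.} 24 (1981), 617--701.

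\bibitem{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed. De Gruyter, 2011.

\bibitem{Gi} A. Giuliani, Long range order for lattice dipoles. \emph{J. Stat. Phys.} 134 (2009), 1059--1070.

\bibitem{GLL} A. Giuliani, J. L. Lebowitz and E. H. Lieb, Striped phases in two-dimensional dipole systems. \emph{Phys. Rev. B} 76 (2007), 184426.

\bibitem{KN} K. Kan\^o and S. Naya, Antiferromagnetism. The kagom\'e Ising net. \emph{Prog. Theor. Phys.} 10 (1953), 158--172.

\bibitem{K} R. Kenyon, Local statistics of lattice dimers. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 591--618.

\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae. \emph{Ann. of Math.} 163 (2006), 1019--1056.

\bibitem{MM} G. M\"oller and R. Moessner, Magnetic multipole analysis of kagome and artificial spin-ice dipolar arrays. \emph{Phys. Rev. B} 80 (2009), 140409(R).

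\bibitem{S} S. Sheffield, Random surfaces. \emph{Ast\'erisque} 304 (2005).

\end{thebibliography}

\end{document}
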